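\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\di}{\diamondsuit}
\newcommand{\odi}{\overline{\diamondsuit}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{\bf On symmetrization operators that preserve intrinsic volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize We prove that a monotonic symmetrization of convex sets in $\R^n$, with respect to a subspace $H$, can fix the $H$-symmetric sets and preserve the intrinsic volume $V_j$ only if $j=1$, or if $j=n$ and $H$ is a hyperplane. No positive combination of two or more intrinsic volumes can be preserved. For $j=1$ the operator must be Minkowski symmetrization, unless $H=\{o\}$. In that case there are other operators, and we determine the sets on which they all agree. This settles two problems of Bianchi, Gardner and Gronchi, for which Saroglou obtained partial results.
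\end{abstract}

\section{Introduction}\label{s-intro}

\hspace*{1.5em}Steiner symmetrization preserves volume and Minkowski symmetrization preserves mean width. Both respect inclusion and leave symmetric sets unchanged, and these properties account for many of their applications to geometric inequalities (see \cite{S}). Bianchi, Gardner and Gronchi \cite{BGG} developed an axiomatic theory of such operators (see also \cite{BGG2}, \cite{BG}) and raised a number of questions. Saroglou \cite{Sa} answered two of them and made progress on two others. The purpose of this paper is to solve the latter two completely. We begin with the notation, most of which is taken from \cite{BGG} and \cite{Sa}.

Throughout, $n\geq 2$. We write $o$, $B_2^n$ and $\Sp^{n-1}$ for the origin, the unit ball and the unit sphere of $\R^n$, and $\sigma$ for the uniform probability measure on $\Sp^{n-1}$. The letter $H$ stands for a member of the Grassmannian $G_{n,i}$ of $i$-dimensional subspaces, where $0\leq i\leq n-1$. If $A$ is a set or a point, $A|H$ is its orthogonal projection onto $H$ and $A^H$ is its image under the reflection $z\mapsto 2(z|H)-z$. The set $A$ is \textit{$H$-symmetric} if $A^H=A$. The class of non-empty compact convex sets is $\K^n$, and $\K^n_n$ is the subclass of convex bodies, that is, of sets with interior points. By $\B$ we mean either of these classes, and by $\B_H$ the family of its $H$-symmetric members. The support function of $K\in\K^n$ is $h_K(u)=\max_{z\in K}\langle z,u\rangle$. For $a\in\R$, we put $a_\pm=\max\{\pm a,0\}$.

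We refer to \cite{S} for the intrinsic volumes $V_1,\dots,V_n$. They are increasing, translation invariant, continuous in the Hausdorff metric and independent of the ambient space. Moreover, $V_j$ is homogeneous of degree $j$, and it equals $j$-dimensional volume on sets of dimension at most $j$. The surface area of a convex body $K$ is $2V_{n-1}(K)$, and $V_1(K)$ is proportional to $\int h_K\,d\sigma$. We call a set function $F$ \textit{admissible} if
$$F=c_1V_1+\dots+c_nV_n,\qquad c_1,\dots,c_n\geq 0\ \textnormal{ not all zero}.$$
By a theorem of Hadwiger \cite{Ha}, these are, up to additive constants, all the non-constant increasing valuations on $\K^n$ that are invariant under rigid motions. For admissible $F$ and $K,L\in\K^n$,
\begin{equation}\label{eq-strict}
K\subseteq L\ \textnormal{ and }\ F(K)=F(L)>0\quad\Longrightarrow\quad K=L.
\end{equation}
Indeed, $V_j(K)=V_j(L)>0$ for some $j$. By Kubota's formula, $K|E$ and $L|E$ then have the same positive volume, and so coincide, for almost all $E\in G_{n,j}$. If $F=V_1$, positivity is not needed in (\ref{eq-strict}), since $V_1$ vanishes only on singletons.

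A \textit{symmetrization} is a map $\di:\B\to\B_H$. It is said to be
\begin{itemize}
\item \textit{monotonic}, if $K\subseteq L$ implies $\di K\subseteq\di L$;
\item \textit{$F$-preserving}, if $F(\di K)=F(K)$ for all $K\in\B$;
\item \textit{invariant on $H$-symmetric sets}, if $\di K=K$ for all $K\in\B_H$;
\item \textit{invariant on $H$-symmetric spherical cylinders}, if it fixes the sets $x+r(B_2^n\cap H)+s(B_2^n\cap H^\perp)$, where $x\in H$ and $r,s>0$;
\item \textit{projection invariant}, if $(\di K)|H=K|H$ for all $K\in\B$.
\end{itemize}
Minkowski symmetrization, $M_HK=\frac12(K+K^H)$, has all these properties with $F=V_1$. When $i=n-1$, so does Steiner symmetrization $S_H$, with $F=V_n$. Recall that $S_HK$ is formed by sliding each chord of $K$ orthogonal to $H$ along its line until its midpoint lies in $H$.

We state the two problems from \cite{BGG} in the generality in which they appear in \cite{Sa}.

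\begin{problem}\label{pr-1}
For $2\leq j\leq n-1$, can a monotonic $V_j$-preserving symmetrization be invariant on $H$-symmetric sets? When $i=n-1$, can it be invariant on $H$-symmetric spherical cylinders, or projection invariant?
\end{problem}

Saroglou \cite[Theorem 4.1]{Sa} gave a negative answer to the first question for $2\leq j\leq n-i$. This range is empty when $H$ is a hyperplane. In particular, the question singled out in \cite{BGG}, whether Steiner symmetrization has an analogue that preserves surface area, was left open even in $\R^3$. We know of no later progress. In Section \ref{s-F} we show that the answer to Problem \ref{pr-1} is negative in all cases.

\begin{problem}\label{pr-2}
Suppose that $\di$ is monotonic, $V_1$-preserving and invariant on $H$-symmetric sets. Does it follow that $\di(K+y)=K$ for all $K\in\B_H$ and $y\in H^\perp$?
\end{problem}

By a characterization from \cite{BGG}, this amounts to asking whether $\di=M_H$. An affirmative answer was known for $i=n-1$ \cite{BGG}, and under the extra assumption that segments orthogonal to $H$ are sent to segments \cite[Theorem 5.2]{Sa}. In Section \ref{s-V_1} we show that the answer is affirmative for every $i\geq 1$ and negative for $i=0$. Our results combine into the following classification.

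\begin{theorem}\label{thm-main}
Let $i\in\{0,\dots,n-1\}$, $H\in G_{n,i}$, $\B\in\{\K^n,\K^n_n\}$, and let $F$ be admissible. Let $\di:\B\to\B_H$ be monotonic, $F$-preserving and invariant on $H$-symmetric sets. If $i=n-1$, the last assumption may be replaced by invariance on $H$-symmetric spherical cylinders or by projection invariance. Then one of the following holds.
\begin{enumerate}[i)]
\item $F$ is a multiple of $V_n$, $i=n-1$, and $\di K=S_HK$ for all $K\in\K^n_n$.
\item $F$ is a multiple of $V_1$, $i\geq 1$, and $\di K=M_HK$ for all $K\in\B$.
\item $F$ is a multiple of $V_1$, $i=0$, and $\di K=M_HK$ for all $K\in\B$ that contain $o$ or lie in a line through $o$.
\end{enumerate}
For $i=0$ and $F=V_1$, there is an operator that satisfies the assumptions and differs from $M_H$ at every set not listed in (iii).
\end{theorem}

When $i=n-1$ and $F$ is assumed to be $V_1$ or $V_n$, this is due to Bianchi, Gardner and Gronchi \cite{BGG}. The proofs below do not rely on results from \cite{BGG} or \cite{Sa}, but they borrow several ideas from these papers, which we point out as they occur.

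\section{The natural extension and regular symmetrizations}\label{s-ext}

\hspace*{1.5em}We call a non-degenerate line segment \textit{vertical} if it lies in a translate of $H^\perp$, and \textit{radial} if, in addition, the line containing it meets $H$. If $I$ is vertical, then $M_HI$ is the translate of $I$ whose midpoint is $I|H$.

\begin{definition}
Let $F$ be admissible. A symmetrization $\di:\K^n\to\K^n_H$ is \textit{$F$-regular} if it is monotonic, $F$-preserving, invariant on $H$-symmetric sets, and $\di I\supseteq M_HI$ for every radial segment $I$.
\end{definition}

Following \cite{Sa}, we define the \textit{natural extension} of a monotonic symmetrization $\di:\B\to\B_H$ by
$$\odi K=\bigcap_{\delta>0}\di(K+\delta B_2^n),\qquad K\in\K^n.$$
The next lemma reduces Theorem \ref{thm-main} to regular operators. Thin cylinders are used in the same way in \cite[Proposition 4.4]{Sa}.

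\begin{lemma}\label{lem-ext}
Under the assumptions of Theorem \ref{thm-main}, $\odi$ is $F$-regular. It coincides with $\di$ on $\K^n_n$, and on all of $\B$ if $F$ is a multiple of $V_1$.
\end{lemma}
\begin{proof}
As $\delta\downarrow 0$, the sets $\di(K+\delta B_2^n)$ decrease, so they converge to $\odi K\in\K^n_H$ in the Hausdorff metric. Hence $\odi$ is monotonic and $F$-preserving. Since $\di K\subseteq\odi K$ for $K\in\B$, the second assertion follows from (\ref{eq-strict}).

Let $I$ be a radial segment of length $2a$ in the line $\ell=x+\R v$, where $x\in H$ and $v\in H^\perp$ is a unit vector. Put $C=B_2^n\cap v^\perp$ and $Z_\delta=I+\delta C$. We have $\di Z_\delta\subseteq\ell+\delta C$. This is immediate if $i=n-1$ and $\di$ is projection invariant. Otherwise, note that for large $s$ the body $Z_\delta$ lies in $x+[-sv,sv]+\delta C$, which is $H$-symmetric and is a spherical cylinder when $i=n-1$.

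By symmetry, $\di Z_\delta\subseteq x+[-wv,wv]+\delta C$, where $w=h_{\di Z_\delta}(v)$. If $w<a$, this cylinder is a proper subset of a translate of $Z_\delta$, and (\ref{eq-strict}) gives $F(\di Z_\delta)<F(Z_\delta)$. Thus $w\geq a$. Consequently $\di Z_\delta$, and with it $\di(I+\delta B_2^n)$, contains a point within distance $\delta$ of $x+av$. Letting $\delta\to0$ yields $x+av\in\odi I$, and so $M_HI\subseteq\odi I$.

Finally, let $K$ be an $H$-symmetric convex body. For $z\in K\setminus H$ the segment $[z,z^H]\subseteq K$ is radial, so $z\in\odi K$. Therefore $K\subseteq\odi K=\di K$, and $\di K=K$ by (\ref{eq-strict}). The definition of $\odi$ now shows that it fixes every member of $\K^n_H$.
\end{proof}

Part (i) of the following lemma is a form of \cite[Lemma 4.2]{Sa}, and parts (ii) and (iii) are essentially in \cite{BGG}.

\begin{lemma}\label{lem-basic}
Let $\di$ be $F$-regular, where $F=\sum_jc_jV_j$.
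\begin{enumerate}[i)]
\item $\di K\subseteq\conv(K\cup K^H)$ for all $K\in\K^n$. In particular, if $E$ is an $H$-symmetric affine subspace and $K\subseteq E$, then $\di K\subseteq E$.
\item If $i=n-1$, then $S_HK\subseteq\di K$ for all $K\in\K^n_n$.
\item Suppose that $\di I\supseteq M_HI$ for every vertical segment $I$, as is automatic when $i=n-1$. Then $\di K\subseteq M_HK$ for all $K\in\K^n$, with equality if $F=V_1$.
\item Suppose that $c_q>0$, $K,K'\in\K^n$, $\dim K\leq q$ and $\di(\lambda K)\supseteq\lambda K'$ for all $\lambda>0$. Then $V_q(K')\leq V_q(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The set $\conv(K\cup K^H)$ contains $K$ and is fixed by $\di$.

(ii) Every vertical segment $I\subseteq K$ is radial, and the union of the corresponding segments $M_HI$ is dense in $S_HK$.

(iii) Let $L$ be an $H$-symmetric convex body and $y\in H^\perp$. Applying the hypothesis to $[z,z^H]+y$, for $z\in L\setminus H$, we get $\di(L+y)\supseteq L$. Hence $\di(L+y)=L$ by (\ref{eq-strict}). Now let $K\in\K^n_n$ and $u\in\R^n$. Choose a multiple $y$ of $u-u^H$ for which $h_{K-y}(u)=h_{K-y}(u^H)$, and take $L=\conv((K-y)\cup(K-y)^H)$. Since $K\subseteq L+y$,
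$$h_{\di K}(u)\leq h_L(u)=\tfrac12\big(h_K(u)+h_K(u^H)\big)=h_{M_HK}(u).$$
For arbitrary $K\in\K^n$, apply this to $K+\delta B_2^n$ and let $\delta\to0$. The equality statement follows from $V_1(M_HK)=V_1(K)$.

(iv) We have $c_q\lambda^qV_q(K')\leq F(\lambda K)=c_q\lambda^qV_q(K)+O(\lambda^{q-1})$ as $\lambda\to\infty$.
\end{proof}

Part (i) allows us to restrict $\di$ to an $H$-symmetric affine subspace $E\not\subseteq H$. With the origin placed in $E\cap H$, the restriction is a symmetrization of $E$ with respect to $E\cap H$. It is regular for the set function $\sum_{j\leq\dim E}c_jV_j$, provided that this is not identically zero.

\section{$F$-preserving symmetrization operators}\label{s-F}

\hspace*{1.5em}In this section we determine which admissible functions can be preserved. Together with Lemma \ref{lem-ext}, the result solves Problem \ref{pr-1}.

\begin{theorem}\label{thm-F}
If an $F$-regular symmetrization with respect to $H\in G_{n,i}$ exists, then either $F$ is a multiple of $V_1$, or $i=n-1$ and $F$ is a multiple of $V_n$.
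\end{theorem}

The main step is the following special case, which includes surface area.

\begin{proposition}\label{prop-area}
Let $m\geq1$ and $b\geq0$, and assume that $m\geq2$ or $b>0$. Let $F=2V_m+bV_{m+1}$. There is no $F$-regular symmetrization of $\R^{m+1}$ with respect to a hyperplane.
\end{proposition}

We will test the operator on two bodies of revolution $K\subseteq L$, where $K$ is a thin truncated cone with a very steep side. Steiner symmetrization lowers $F(L)$ so little that $\di L$ must be very close to $S_HL$. It lowers $F(K)$ by much more, and we will see that $\di K$ has no room inside $\di L$ to recover the loss.

We identify $H$ with $\R^m$ and write $|A|$ for the Lebesgue measure of $A\subseteq\R^m$. Let $D=B_2^m$ and let $\omega=m|D|$ be the $(m-1)$-dimensional Hausdorff measure of $\partial D$. Integrals over $\partial D$ refer to this measure, which is counting measure if $m=1$. Let $\mathcal C$ be the class of non-negative, concave, upper semicontinuous functions on $D$. For $u,v\in\mathcal C$, put
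$$K(u,v)=\{(x,y)\in D\times\R:-v(x)\leq y\leq u(x)\},$$
$$\A(u)=\int_D\sqrt{1+|\nabla u|^2}+\int_{\partial D}u+b\int_Du.$$
Whenever $K(u,v)$ is a convex body,
\begin{equation}\label{eq-FA}
F(K(u,v))=\A(u)+\A(v).
\end{equation}
Let $0<t<1/2$ and $\eta=1/(3t^2)>1$. Set $d(x)=1-|x|$ and $d_t=\min\{d,t^3\}$, and define four functions in $\mathcal C$:
$$k=3\eta d_t,\qquad f=\eta d+2\eta d_t,\qquad g=\eta d,\qquad u_0=\frac{f+g}{2}=\eta(d+d_t).$$
Note that $k\leq f$, and that $k=t$ outside the shell $R=\{x\in D:d(x)<t^3\}$. Also,
$$|R|\leq\omega t^3\qquad\textnormal{and}\qquad |R|=\omega t^3+O(t^6).$$
Here and below, the symbols $O$ and $o$ refer to $t\to0$, with bounds depending only on $m$ and $b$.

\begin{lemma}\label{lem-large}
If $u\in\mathcal C$, $u\geq u_0$ and $2\A(u)=\A(f)+\A(g)$, then
$$(m-1+2b)\int_D(u-u_0)\leq3\omega t^5.$$
\end{lemma}
\begin{proof}
Let $\partial_r$ denote the radial derivative, and consider the linear functional
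$$\Lambda(\varphi)=-\int_D\partial_r\varphi+\int_{\partial D}\varphi$$
on differences of members of $\mathcal C$. Such functions are absolutely continuous on every radius of $D$. Integration by parts in polar coordinates gives $\Lambda(\varphi)=(m-1)\int_D\varphi(x)|x|^{-1}dx$ if $m\geq2$, and $\Lambda(\varphi)=2\varphi(o)$ if $m=1$. In both cases,
\begin{equation}\label{eq-Lambda}
\Lambda(\varphi)\geq(m-1)\int_D\varphi\qquad\textnormal{if }\varphi\geq0.
\end{equation}
Define the affine functional
$$\cL(\varphi)=\frac{|D|+\eta\Lambda(\varphi)}{\sqrt{1+\eta^2}}+b\int_D\varphi.$$
By the Cauchy--Schwarz inequality, $1-\eta\,\partial_r\varphi\leq\sqrt{1+\eta^2}\sqrt{1+|\nabla\varphi|^2}$. It follows that $\cL\leq\A$ on $\mathcal C$.

The radial functions $f$ and $g$ vanish on $\partial D$. Almost everywhere we have $\partial_rg=-\eta$, while $\partial_rf=-\eta$ outside $R$ and $\partial_rf=-3\eta$ in $R$. Hence $\A(g)=\cL(g)$ and
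$$\A(f)-\cL(f)=|R|\,\frac{\sqrt{(1+\eta^2)(1+9\eta^2)}-(1+3\eta^2)}{\sqrt{1+\eta^2}}\leq\frac{|R|}{\eta}\leq3\omega t^5,$$
because $(1+\eta^2)(1+9\eta^2)\leq(2+3\eta^2)^2$. Therefore
$$2\cL(u)\leq2\A(u)=\A(f)+\A(g)\leq2\cL(u_0)+3\omega t^5.$$
It remains to apply (\ref{eq-Lambda}) to $u-u_0$ and to note that $\eta/\sqrt{1+\eta^2}\geq1/2$.
\end{proof}

\begin{lemma}\label{lem-small}
If $v\in\mathcal C$, $k/2\leq v\leq t/2$ and $2\A(v)=\A(k)+\A(0)$, then
$$|\{x\in D:v(x)<9t/20\}|\leq\left(\tfrac12+o(1)\right)\omega t^3.$$
\end{lemma}
\begin{proof}
The function $\psi(p)=1+p-\sqrt{1+p^2}$ is increasing on $[0,\infty)$, vanishes at $0$ and tends to $1$ at infinity. The sets $\{v\geq y\}$, $0<y<t/2$, are convex subsets of $D$, so their perimeters in $\R^m$ are at most $\omega$. The coarea formula, applied to $v$ extended by zero, gives
$$\int_D|\nabla v|+\int_{\partial D}v=\int_0^{t/2}\mathcal H^{m-1}(\partial\{v\geq y\})\,dy\leq\frac{\omega t}{2}.$$
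Thus
$$2\A(v)\leq2|D|+\omega t-2\int_D\psi(|\nabla v|)+bt|D|.$$
On the other hand, $|\nabla k|=t^{-2}$ in $R$ and $k=t$ outside $R$, so
$$\A(k)+\A(0)\geq2|D|+(t^{-2}-1)|R|+bt(|D|-|R|).$$
Comparing the two estimates, we obtain
\begin{equation}\label{eq-psi}
2\int_D\psi(|\nabla v|)\leq\omega t-t^{-2}|R|+(1+bt)|R|=\omega t^3+O(t^4).
\end{equation}
Let $x$ be a point at which $v$ is differentiable and $v(x)<9t/20$. Since $v=t/2$ on $D\setminus R$, there is $x'\in D$ with $|x'-x|\leq t^3$ and $v(x')=t/2$. By concavity, $t/20\leq\langle\nabla v(x),x'-x\rangle$, whence $|\nabla v(x)|\geq1/(20t^2)$. As $\psi(1/(20t^2))\to1$, the assertion follows from (\ref{eq-psi}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-area}]
Suppose that $\di$ is such a symmetrization, and put $K=K(k,0)$ and $L=K(f,g)$. Then $K\subseteq L$. By Lemma \ref{lem-basic} (ii) and (iii), the image of each of these bodies lies between its Steiner symmetral and its Minkowski symmetral. Therefore $\di K=K(v,v)$ and $\di L=K(u,u)$, where $u,v\in\mathcal C$ satisfy
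$$k/2\leq v\leq t/2,\qquad u\geq u_0.$$
Monotonicity gives $v\leq u$. By (\ref{eq-FA}), Lemmas \ref{lem-large} and \ref{lem-small} apply to $u$ and $v$.

On the set $\{d\leq3t^3/5\}$, which has measure $(\frac35+o(1))\omega t^3$, we have $u_0=2\eta d\leq 2t/5$. By Lemma \ref{lem-small}, this set has a subset of measure at least $(\frac1{10}+o(1))\omega t^3$ on which $u\geq v\geq9t/20$, and hence $u-u_0\geq t/20$. It follows that
$$\int_D(u-u_0)\geq\left(\tfrac1{200}+o(1)\right)\omega t^4.$$
Since $m-1+2b>0$, this contradicts Lemma \ref{lem-large} for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-F}]
Let $\di$ be $F$-regular, where $F=\sum_jc_jV_j$.

\textit{Case 1: $i\leq n-2$.} We use Saroglou's comparison of a triangle with a hexagon \cite[Lemma 4.5]{Sa}, inside a subspace that need not be orthogonal to $H$. Assume that $c_q>0$ for some $q\geq2$. Let $P$ be a two-dimensional subspace of $H^\perp$ and let $T\subseteq P$ be an equilateral triangle of side $1$ centered at $o$. Its altitudes $I_1,I_2,I_3$ are radial segments. The convex hull $X$ of the segments $M_HI_l$ is a regular hexagon of circumradius $\sqrt3/4$, so
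$$V_2(X)=\frac{9\sqrt3}{32}=\frac98V_2(T).$$
The space $P^\perp=H\oplus(H^\perp\cap P^\perp)$ has an $H$-symmetric subspace of dimension $q-2$. Let $C$ be the unit ball of this subspace ($C=\{o\}$ if $q=2$), and put $K=\conv(T\cup C)$ and $K'=\conv(X\cup C)$. Both sets are $q$-dimensional, and regularity gives $\di(\lambda K)\supseteq\lambda K'$ for all $\lambda>0$. For $z\in C$, the sections of $K$ and $K'$ by $z+P$ are $z+(1-|z|)T$ and $z+(1-|z|)X$. Hence $V_q(K')=\frac98V_q(K)>V_q(K)$, contrary to Lemma \ref{lem-basic} (iv). Thus $F=c_1V_1$.

\textit{Case 2: $i=n-1$.} Let $p$ be the least index with $c_p>0$. If $p=n$, there is nothing to prove. Otherwise, restrict $\di$ to a $(p+1)$-dimensional subspace containing $H^\perp$. The restriction is $(c_pV_p+c_{p+1}V_{p+1})$-regular, so Proposition \ref{prop-area} forces $p=1$ and $c_2=0$.

Consequently, on every two-dimensional affine subspace containing a translate of $H^\perp$, the operator $\di$ is $V_1$-regular. By Lemma \ref{lem-basic} (iii), it agrees there with $M_H$. Any two points $x,y$ of a set $K\in\K^n$ lie in such a subspace, so $\frac12(x+y^H)\in\di[x,y]\subseteq\di K$. Thus $\di K\supseteq M_HK$ for all $K\in\K^n$. Choose an orthonormal basis $e_1,\dots,e_n$ with $H=e_n^\perp$, and for $2\leq q\leq n$ let
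$$K=[o,e_1+e_n]+\sum_{l=2}^{q-1}[o,e_l].$$
Then $\dim K=q-1$ and $\dim M_HK=q$, so $V_q(M_HK)>0=V_q(K)$. By Lemma \ref{lem-basic} (iv), $c_q=0$. Again $F=c_1V_1$.
\end{proof}

\section{Characterizations of Minkowski symmetrization}\label{s-V_1}

\hspace*{1.5em}We turn to Problem \ref{pr-2}, which is solved by the next two theorems.

\begin{theorem}\label{thm-mink}
Let $\di$ be a $V_1$-regular symmetrization with respect to $H\in G_{n,i}$. If $i\geq1$, then $\di=M_H$. If $i=0$, then $\di K=M_HK$ whenever $K$ contains $o$ or lies in a line through $o$.
\end{theorem}

\begin{theorem}\label{thm-example}
Let $H=\{o\}$. For $K\in\K^n$, put $K_o=\conv(K\cup\{o\})$ and
$$\di K=\frac{V_1(K)}{V_1(K_o)}\,M_H(K_o),$$
with the convention $\di\{o\}=\{o\}$. This symmetrization is monotonic, $V_1$-preserving and invariant on $H$-symmetric sets, and it maps convex bodies to convex bodies. If $K$ neither contains $o$ nor lies in a line through $o$, then $\di K\neq M_HK$.
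\end{theorem}

In particular, this operator satisfies $\di(B_2^n+y)\neq B_2^n$ when $|y|>1$. It sends a segment whose line misses $o$ to a hexagon, so it also gives a negative answer to \cite[Problem 5.9]{Sa}.

The proof of Theorem \ref{thm-mink} requires three lemmas. The first is an instance of the observation of Crandall and Tartar \cite{CT} that maps preserving order and integrals are non-expansive in $L^1$.

\begin{lemma}\label{lem-contraction}
If $\di$ is $V_1$-regular, then for all $K,L\in\K^n$,
$$\int_{\Sp^{n-1}}(h_{\di K}-h_{\di L})_+\,d\sigma\leq\int_{\Sp^{n-1}}(h_K-h_L)_+\,d\sigma.$$
\end{lemma}
\begin{proof}
Let $W=\conv(K\cup L)$. Monotonicity gives $(h_{\di K}-h_{\di L})_+\leq h_{\di W}-h_{\di L}$. The right-hand side has the same integral as $h_W-h_L=(h_K-h_L)_+$.
\end{proof}

When $i\geq1$, there are $H$-symmetric sets arbitrarily far from the origin. We use them as the sets $L$ in Lemma \ref{lem-contraction}.

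\begin{lemma}\label{lem-segments}
If $i\geq1$ and $\di$ is $V_1$-regular, then $\di I=M_HI$ for every vertical segment $I$.
\end{lemma}
\begin{proof}
After moving the origin within $H$, we may write $I=y+[-av,av]$, where $y,v\in H^\perp$, $|v|=1$ and $a>0$. By Lemma \ref{lem-basic} (i), $\di I\subseteq H^\perp$, and so $\di I=-\di I$. Fix a unit vector $e\in H$ and $r>0$. The segment $Q=-e+[-rv,rv]$ is $H$-symmetric. Its support function is negative precisely on the lune
$$N=\{\theta\in\Sp^{n-1}:r|\langle\theta,v\rangle|<\langle\theta,e\rangle\},$$
and vanishes only on a $\sigma$-null set. For every $K\in\K^n$ and $\lambda>0$,
\begin{multline*}
\int_{\Sp^{n-1}}(h_K-\lambda h_Q)_+\,d\sigma+\lambda\int_Nh_Q\,d\sigma\\
=\int_N\max\{h_K,\lambda h_Q\}\,d\sigma+\int_{\Sp^{n-1}\setminus N}(h_K-\lambda h_Q)_+\,d\sigma.
\end{multline*}
By dominated convergence, this tends to $\int_Nh_K\,d\sigma$ as $\lambda\to\infty$. Since $\di(\lambda Q)=\lambda Q$, Lemma \ref{lem-contraction} yields
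$$\int_Nh_{\di I}\,d\sigma\leq\int_Nh_I\,d\sigma=a\int_N|\langle\theta,v\rangle|\,d\sigma(\theta)\leq\frac ar\,\sigma(N).$$
Here we used that $\int_N\langle\theta,y\rangle\,d\sigma(\theta)=0$, because $N$ is $H$-symmetric.

Let $z\in\di I$ and write $z=sv+z'$, with $z'$ orthogonal to $v$ and $e$. On $N$ we have $|\langle\theta,z'\rangle|\leq h_{\di I}(\theta)+|s|/r$. The function $|\langle\theta,z'\rangle|$ is invariant under rotations in the plane spanned by $v$ and $e$, and membership in $N$ depends only on the polar angle of $\theta$ in that plane. So this function has the same average over $N$ as over the whole sphere, and
$$\int_{\Sp^{n-1}}|\langle\theta,z'\rangle|\,d\sigma(\theta)\leq\frac{a+|s|}{r}.$$
Letting $r\to\infty$, we find $z'=o$. Thus $\di I$ is a segment in $\R v$ centered at $o$, and its length is $V_1(I)=2a$.
\end{proof}

The case $i=0$ needs a different argument, which we carry out in the plane. Let $\di$ be a $V_1$-regular symmetrization of $\R^2$ with respect to $\{o\}$. For $\rho,\gamma\geq1$, we say that $\di$ has property $P(\rho,\gamma)$ if, for all $K\in\K^2$, $u\in\R^2\setminus\{o\}$ and $\beta>0$,
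$$h_K(u)\leq\rho\beta\ \textnormal{ and }\ h_K(-u)\leq\beta\quad\Longrightarrow\quad h_{\di K}(u)\leq\gamma\,\frac{\rho+1}{2}\,\beta.$$
Lemma \ref{lem-basic} (i) gives $P(1,1)$. We show that a small increase of $\rho$ costs only a second order increase of $\gamma$.

\begin{lemma}\label{lem-step}
If $0<\varepsilon<1/3$, then $P(\rho,\gamma)$ implies $P((1+\varepsilon)\rho,(1+\varepsilon^2)\gamma)$.
\end{lemma}
\begin{proof}
Suppose that $h_K(u)\leq(1+\varepsilon)\rho\beta$ and $h_K(-u)\leq\beta$. We may multiply $u$ and $\beta$ by a common positive factor. We may also conjugate $\di$ by a linear similarity, which affects neither regularity nor $P(\rho,\gamma)$. Hence we can assume that $\beta=3$ and $u=(0,1)$.

For $r>0$, let $L$ be the trapezoid with vertices $(\pm\rho r,2\rho)$ and $(\pm r,-2)$, and put $u_s=(s/r,1)$ for $s\in\R$. Then
$$h_L(u_s)=\rho(2+|s|),\qquad h_L(-u_s)=\max\{2+|s|,\rho(|s|-2)\}.$$
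Thus $h_L(-u_s)\geq2+|s|$, with equality if $|s|\leq2$. Set $\alpha=\gamma(\rho+1)/2$. By $P(\rho,\gamma)$,
$$h_{\di L}(\pm u_s)\leq\alpha(2+|s|),\qquad |s|\leq2.$$
Every continuous function $\varphi$ on $\R^2$ that is positively homogeneous of degree one satisfies
$$2\pi r\int_{\Sp^1}\varphi\,d\sigma=\int_{\R}\big(\varphi(u_s)+\varphi(-u_s)\big)\left(1+s^2/r^2\right)^{-3/2}ds.$$
Therefore Lemma \ref{lem-contraction} implies
\begin{multline*}
2\int_{-2}^2\big(h_{\di K}(u_s)-\alpha(2+|s|)\big)_+\left(1+s^2/r^2\right)^{-3/2}ds\\
\leq\int_\R\big(h_K(u_s)-\rho(2+|s|)\big)_+ds+\int_\R\big(h_K(-u_s)-2-|s|\big)_+ds.
\end{multline*}
For large $r$ we have $h_K(\pm u_s)\leq h_K(\pm u)+|s|/2$ for all $s$, so dominated convergence allows us to let $r\to\infty$. Put $x=h_{\di K}(u)/\alpha-2$. Using $\int_\R(a-|s|)_+ds=a^2$ for $a\geq0$, we obtain
$$2\alpha\big(\min\{x_+,2\}\big)^2\leq\rho(1+3\varepsilon)^2+1.$$
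Let $\mu=\rho/(\rho+1)$. Since $2\alpha\geq\rho+1$,
$$\big(\min\{x_+,2\}\big)^2\leq\mu(1+3\varepsilon)^2+1-\mu=(1+3\mu\varepsilon)^2+9\mu(1-\mu)\varepsilon^2.$$
The middle expression is less than $4$, so the minimum equals $x_+$. As $\mu(1-\mu)\leq1/4$, it follows that $x\leq1+3\mu\varepsilon+\frac98\varepsilon^2$. Finally,
$$h_{\di K}(u)=\alpha(x+2)\leq3\alpha(1+\mu\varepsilon)(1+\varepsilon^2)=(1+\varepsilon^2)\gamma\,\frac{(1+\varepsilon)\rho+1}{2}\,\beta,$$
which is the desired estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mink}]
For $i\geq1$, combine Lemma \ref{lem-segments} with Lemma \ref{lem-basic} (iii).

Let $i=0$. A set $K$ lying in a line through $o$ is a point or a radial segment. In either case $\di K\supseteq M_HK$, and equality follows by comparing $V_1$. It remains to treat the sets that contain $o$.

Suppose first that $n=2$. Fix $\rho>1$ and put $\varepsilon_l=\rho^{1/l}-1$. For large $l$, we can apply Lemma \ref{lem-step} $l$ times, starting from $P(1,1)$, to get $P(\rho,(1+\varepsilon_l^2)^l)$. Since $\varepsilon_l=O(1/l)$ as $l\to\infty$, we have $(1+\varepsilon_l^2)^l\to1$. Hence $P(\rho,1)$ holds for every $\rho\geq1$. Now let $o\in K$ and $u\in\Sp^1$. Replacing $u$ by $-u$ if necessary, assume that $h_K(u)\geq h_K(-u)\geq0$. For $\delta>0$, take $\beta=h_K(-u)+\delta$ and $\rho=(h_K(u)+\delta)/\beta$. Then $P(\rho,1)$ gives $h_{\di K}(u)\leq h_{M_HK}(u)+\delta$. Both support functions are even, so $\di K\subseteq M_HK$. These two sets have the same $V_1$, and therefore coincide.

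For general $n$, let $o,x,y\in K$. The set $T=\conv\{o,x,y\}$ lies in a two-dimensional subspace, to which we can restrict $\di$. By the planar case,
$$\tfrac12(x-y)\in M_HT=\di T\subseteq\di K.$$
So $M_HK\subseteq\di K$, and comparing $V_1$ once more gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-example}]
For $K\neq\{o\}$, put $\lambda(K)=V_1(K)/V_1(K_o)$. Since $h_{K_o}=(h_K)_+=h_K+(h_K)_-$,
$$\lambda(K)=\frac{\int h_K\,d\sigma}{\int h_K\,d\sigma+\int(h_K)_-\,d\sigma}.$$
When $K$ is enlarged, the non-negative quantity $\int h_K\,d\sigma$ increases and $\int(h_K)_-\,d\sigma$ decreases. Thus $\lambda$ is increasing. The sets $M_H(K_o)$ also increase with $K$ and contain $o$, so $\di$ is monotonic. It preserves $V_1$ by the choice of $\lambda$, and it clearly maps bodies to bodies. An $H$-symmetric convex set contains $o$ and is therefore fixed.

Suppose that $o\notin K$ and that $K$ contains linearly independent points $x,y$. Then $\lambda(K)<1$. Choose $u$ with $\langle u,x\rangle=0<\langle u,y\rangle$. Then $h_K(u)>0$ and $h_K(-u)\geq0$, so $h_{K_o}(\pm u)=h_K(\pm u)$ and
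$$h_{\di K}(u)=\lambda(K)\,h_{M_HK}(u)<h_{M_HK}(u).$$
Hence $\di K\neq M_HK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-ext}, $\odi$ is $F$-regular, so Theorem \ref{thm-F} applies. If $i=n-1$ and $F$ is a multiple of $V_n$, then Lemmas \ref{lem-ext} and \ref{lem-basic} (ii) give $\di K=\odi K\supseteq S_HK$ for every convex body $K$. The volumes are equal, and (i) follows. If $F$ is a multiple of $V_1$, then $\di=\odi$ on $\B$, and Theorem \ref{thm-mink} gives (ii) or (iii). The last assertion is Theorem \ref{thm-example}.
\end{proof}

We close with two comments on the hypotheses. First, part (i) of Theorem \ref{thm-main} cannot be extended to sets of lower dimension. On such sets one may replace $S_HK$ by its subset $\conv((K|H)\cup(K\cap K^H))$ without violating any assumption. Second, the two alternative assumptions allowed for $i=n-1$ do not suffice for $1\leq i\leq n-2$, because Schwarz symmetrization satisfies them and preserves volume. This suggests the following question, which lies outside Problem \ref{pr-1} and which we have not settled.

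\begin{problem}
Let $1\leq i\leq n-2$ and $2\leq j\leq n-1$. Can a monotonic $V_j$-preserving symmetrization be invariant on $H$-symmetric spherical cylinders?
\end{problem}

\end{document}
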